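\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dkl}{\mathrm{D_{KL}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A martingale proof of the mean-field approximation\\ in high-dimensional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
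\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Mukherjee and Sen on the naive mean-field approximation for Bayesian linear regression with a bounded product prior. We reveal the regression coefficients one at a time, and evaluate the mean-field objective at the vector of successive conditional means. The chain rule for relative entropy and the orthogonality of martingale differences then bound the error in the log-normalizing constant. The same filtration shows that the leave-one-out conditional means are nearly optimal, and gives the law of large numbers under the posterior. The proof yields explicit error bounds and removes two hypotheses from the original statement.
\end{abstract}

\section{Introduction}

Consider the linear model
\[
\mathbf{y}=\mathbf{X}\bbeta+\varepsilon
\]
with Gaussian noise and independent priors on the $p$ coordinates of $\bbeta$. The likelihood couples these coordinates through the off-diagonal part $A$ of $\mathbf{X}^\T\mathbf{X}$. Naive mean-field variational inference ignores this dependence and fits a product distribution to the posterior. This raises two questions.
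\begin{enumerate}
\item How well does the fit approximate the log-normalizing constant of the posterior?
\item Does the fitted distribution describe a typical posterior sample?
\end{enumerate}

Mukherjee and Sen \cite[Theorem 1]{MS21} answered both when $\tr(A^2)=o(p)$, under some further regularity conditions. Their theorem has three parts. The error in the log-normalizing constant is $o(p)$. The vector of conditional means $\E(\beta_i\mid\beta_k,\,k\neq i)$ nearly maximizes the mean-field objective. Finally, a well-separated maximizer determines the empirical distribution of a posterior sample. Their proof rests on the theory of non-linear large deviations. In this paper we prove all three parts by elementary conditioning.

\subsection{Contributions}

\begin{itemize}
\item[(i)] We give a new proof of \cite[Theorem 1]{MS21}, organized around the random vector
\[
\bmm=(m_1,\dots,m_p),\qquad m_i=\E(\beta_i\mid\beta_1,\dots,\beta_{i-1}),
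\]
where $\bbeta$ is drawn from the posterior. By the chain rule, the average mean-field entropy cost of $\bmm$ is at most the relative entropy of the posterior. The coordinates of $\bbeta-\bmm$ are martingale differences, so $\E\|A(\bbeta-\bmm)\|_2^2\le\tr(A^2)$, and replacing $\bbeta$ by $\bmm$ barely changes the expected energy. These two facts prove the first part. The other two parts take a few more lines each.

\item[(ii)] The argument needs no net, spectral decomposition, transportation inequality or auxiliary process. It invokes no result from the literature on mean-field approximation.

\item[(iii)] The resulting statement, Theorem \ref{thm:main}, is stronger than the original. Its first two parts are explicit inequalities, valid for every $p$ and uniform in the response and the prior. The only condition left on $A$ is $\tr(A^2)=o(p)$, and no condition is needed on the diagonal of $\mathbf{X}^\T\mathbf{X}$.
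\end{itemize}

\subsection{Non-linear large deviations and related results}

Chatterjee and Dembo \cite{CD16} showed that the mean-field approximation is accurate when the gradients of the Hamiltonian admit a small net. Basak and Mukherjee \cite{BM17} built such a net for quadratic Hamiltonians with $\tr(A^2)=o(p)$, and Yan \cite{Yan20} treated general bounded spins. The proof in \cite{MS21} takes its first part from \cite{Yan20}. Its second part combines two second-moment estimates from \cite{Yan20} with the net from \cite{BM17}. Its third part uses a covariance expansion and two truncations.

Shorter routes to the first part are known. Austin \cite{Aus19} and Augeri \cite{Aug20} simplified the passage from a net to the approximation, using information theory and convex analysis respectively. Both still need a bound on covering numbers. Jain, Koehler and Risteski \cite{JKR19} used correlation rounding to bound the error for Ising models by $O((p\|A\|_F)^{2/3})$, where $\|A\|_F^2=\tr(A^2)$. Eldan \cite{Eld20} obtained this and finer spectral bounds for general bounded spins by stochastic localization. In particular, it was already known that the first part needs only $\tr(A^2)=o(p)$. The closest estimate to ours is due to Augeri \cite{Aug21}, who proved the rate $O(\sqrt p\,\|A\|_F)$ for $\pm1$ spins through a new transportation-entropy inequality and its dual form. We recover her rate, with an explicit constant, for every bounded prior.

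Results in the direction of the other two parts appear in \cite{BDM23}, for interaction matrices converging in cut norm, and in \cite{MQS24}, for generalized linear models whose designs have bounded operator norm. We do not know an earlier proof of these two parts that assumes only $\tr(A^2)=o(p)$ of the design.

Our tools are not new. The combination of the chain rule with a martingale estimate is the basis of the Dupuis--Ellis approach to large deviations \cite{DE97}. Coordinate-by-coordinate conditioning also drives Marton's coupling \cite{Mar86}, and through it the tensorization step in \cite{Aug21}. The leave-one-out computation in Lemma \ref{lem:estimates}(ii) is a first-moment version of those in \cite{CD16,BM17,Yan20,MS21}. The identity $\E[\theta_ib_i]=\E[\theta_i\beta_i]$ used below plays a central role in \cite[Section 3]{Aus19}. What we add is the use of $\bmm$ as a trial point for the variational problem, and its comparison with the leave-one-out means.

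\subsection{Setup}

Fix $\mathbf{y}\in\R^n$, $\mathbf{X}\in\R^{n\times p}$, and a noise variance $\sigma^2>0$ that does not depend on $p$. The coordinates of $\bbeta$ have a common prior $\pi$ on $[-1,1]$. As in \cite[Lemma 1]{MS21}, we take $\pm1$ to lie in the support of $\pi$; Remark \ref{rem:support} covers other priors. Write $\mathbf{X}^\T\mathbf{X}=A+D$, where $D$ is diagonal and $A$ has zero diagonal, and set
\[
J:=-\frac{A}{\sigma^2},\qquad \bw:=\frac{\mathbf{X}^\T\mathbf{y}}{\sigma^2},\qquad d_i:=\frac{D_{ii}}{\sigma^2},\qquad f(\bu):=\frac12\,\bu^\T J\bu+\bw^\T\bu .
\]

\begin{definition}
For $t,d\in\R$, let $\pi_{(t,d)}$ be the probability measure proportional to $e^{tx-dx^2/2}\,\pi(\dd x)$. Set
\[
\pi_i:=\pi_{(0,d_i)},\qquad \Pi:=\prod_{i=1}^p\pi_i,\qquad \Lambda_i(t):=\log\int e^{tx}\,\pi_i(\dd x).
\]
\end{definition}

\noindent The posterior $\mu$, which is proportional to $\exp(-\|\mathbf{y}-\mathbf{X}\bbeta\|_2^2/(2\sigma^2))\,\pi^{\otimes p}(\dd\bbeta)$, can now be written as
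\begin{equation}\label{eq:posterior}
\frac{\dd\mu}{\dd\Pi}=\frac{e^{f}}{Z_p},\qquad Z_p:=\int e^{f}\,\dd\Pi .
\end{equation}
Throughout, $\E$ denotes expectation over $\bbeta\sim\mu$, and $\nu(\phi)$ stands for $\int\phi\,\dd\nu$.

\medskip
\noindent\textbf{Outline:} Section \ref{sec:results} states the theorem, and Section \ref{sec:discussions} comments on its scope. The proof is in Section \ref{sec:proofs}. The Appendix verifies a few standard facts about one-dimensional exponential families.

\section{Results}\label{sec:results}

We first parametrize the tilts of $\pi_i$ by their means. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:mean}
The mean of $\pi_{(t,d_i)}$ is $\Lambda_i'(t)$. The map $\Lambda_i':\R\to(-1,1)$ is an increasing, $1$-Lipschitz bijection.
\end{lemma}

\begin{definition}\label{def:M}
Let $h(\cdot,d_i)$ be the inverse of $\Lambda_i'$. Set $Q_i^u:=\pi_{(h(u,d_i),d_i)}$ for $|u|<1$, and $Q_i^{\pm1}:=\delta_{\pm1}$, so that $Q_i^u$ has mean $u$. For $u\in[-1,1]$ and $\bu\in[-1,1]^p$, define
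\[
G_i(u):=\dkl(Q_i^u\,\|\,\pi_i),\qquad M_p(\bu):=f(\bu)-\sum_{i=1}^pG_i(u_i),\qquad R_p:=\sup_{\bu\in[-1,1]^p}M_p(\bu).
\]
\end{definition}

\noindent Here $G_i(u)$ is the quantity $G(u,d_i)$ of \cite{MS21}, and $Z_p$, $M_p$, $R_p$ have the same meaning as there. The number $R_p$ is the naive mean-field approximation to $\log Z_p$.

\subsection{Validity of the naive mean-field approximation}

\begin{theorem}\label{thm:main}
Let $b_i:=\E(\beta_i\mid\beta_k,\,k\ne i)$ and $\bb:=(b_1,\dots,b_p)$.
\begin{enumerate}
\item[(i)] For every $p$,
\[
0\le\log Z_p-R_p\le\frac{\sqrt{p\,\tr(A^2)}}{\sigma^2}.
\]

\item[(ii)] For every $p$,
\[
\E\,\big|M_p(\bb)-R_p\big|\le\frac{\sqrt{p\,\tr(A^2)}}{\sigma^2}+\frac{\tr(A^2)}{2\sigma^4}.
\]

\item[(iii)] Let $p\to\infty$ with $\tr(A^2)=o(p)$. Suppose that the vectors $\hat\bu=\hat\bu_p\in[-1,1]^p$ satisfy, for every $\eta>0$,
\begin{equation}\label{eq:separate}
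\limsup_{p\to\infty}\frac1p\Big[\sup_{\bu\in[-1,1]^p:\ \|\bu-\hat\bu\|_2^2\ge p\eta}M_p(\bu)-R_p\Big]<0.
\end{equation}
Then for every continuous $\zeta:[-1,1]\times[0,1]\to\R$,
\begin{equation}\label{eq:lln}
\E\,\bigg|\frac1p\sum_{i=1}^p\zeta\Big(\beta_i,\frac ip\Big)-\frac1p\sum_{i=1}^p\int\zeta\Big(x,\frac ip\Big)\,Q_i^{\hat u_i}(\dd x)\bigg|\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $\tr(A^2)=o(p)$, the bounds in (i) and (ii) are $o(p)$. Markov's inequality turns (ii) and (iii) into statements of convergence in $\mu$-probability, and these give \cite[Theorem 1]{MS21} in full. That theorem makes two further assumptions. One is
\begin{equation}\label{eq:extra}
\sup_{\bu\in[-1,1]^p}\|A\bu\|_1=O(p),
\end{equation}
and the other, for (iii), is uniform integrability of $\frac1p\sum_i\delta_{D_{ii}}$. We use neither. For example, the design with $\mathbf{X}^\T\mathbf{X}=I+p^{-3/4}\mathbf{1}\mathbf{1}^\T$ has $\tr(A^2)\le\sqrt p$ but violates \eqref{eq:extra}.
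\end{remark}

\begin{remark}\label{rem:support}
Suppose instead that the support of $\pi$ has convex hull $[a_-,a_+]\subset[-1,1]$, with $a_-<a_+$. Then $\Lambda_i'$ maps $\R$ onto $(a_-,a_+)$. Setting $Q_i^{a_\pm}:=\delta_{a_\pm}$ and taking $[a_-,a_+]^p$ as the domain of $M_p$, the theorem holds with the same proof.
\end{remark}

\section{Discussions}\label{sec:discussions}

We note three points on the scope of the argument.
\begin{itemize}
\item[(i)] \emph{Rates.} The bound in Theorem \ref{thm:main}(i) sees $A$ only through $\tr(A^2)$. For interactions of low rank, the spectral bounds of \cite{Eld20} are much smaller.

\item[(ii)] \emph{Other models.} Inequality \eqref{eq:key} below holds for any bounded measurable $f$. It reduces the upper bound on $\log Z_p$ to an estimate on $\E[f(\bbeta)-f(\bmm)]$, and may therefore be useful for other likelihoods. Our estimate of this quantity uses the quadratic form of $f$ and the bounded support of the prior.

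\item[(iii)] \emph{Scaling limits.} Theorems 2 and 3 of \cite{MS21} study the limit of the optimization problem defining $R_p$. They concern $M_p$ rather than the posterior, and we do not revisit them.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We need two standard properties of the measures $Q_i^u$. Their proofs are in the Appendix.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}
\item[(i)] If $\nu$ is a probability measure on $[-1,1]$ with mean $u$, then for every $t\in\R$,
\[
\dkl(\nu\,\|\,\pi_i)\ \ge\ G_i(u)\ \ge\ tu-\Lambda_i(t).
\]
The second inequality is an equality when $u=\Lambda_i'(t)$.
\item[(ii)] If $\phi:[-1,1]\to\R$ is $L$-Lipschitz, then $|Q_i^u(\phi)-Q_i^v(\phi)|\le L|u-v|$ for all $u,v\in[-1,1]$.
\end{enumerate}
\end{lemma}

We condition $\beta_i$ in two ways. First, let $\F_i:=\sigma(\beta_1,\dots,\beta_i)$, with $\F_0$ trivial. Let $\nu_i$ be the conditional law of $\beta_i$ given $\F_{i-1}$, and let $m_i$ be its mean. Second, set
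\[
\btheta:=\bw+J\bbeta .
\]
Since $J_{ii}=0$, the field $\theta_i$ does not involve $\beta_i$. By \eqref{eq:posterior}, the conditional law of $\beta_i$ given all the other coordinates is $\pi_{(\theta_i,d_i)}$. Hence $b_i=\Lambda_i'(\theta_i)$, this conditional law equals $Q_i^{b_i}$, and
\begin{equation}\label{eq:orth}
\E[(\beta_i-b_i)\,Y]=0\qquad\text{for every bounded function $Y$ of }(\beta_k)_{k\ne i}.
\end{equation}
Write $\|J\|_F^2:=\sum_{i,j}J_{ij}^2=\tr(A^2)/\sigma^4$. The size of the interaction enters only through the next lemma.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item[(i)] $\E\|J(\bbeta-\bmm)\|_1\le\sqrt p\,\|J\|_F$.
\item[(ii)] $\E[f(\bbeta)-f(\bb)]\le\frac12\|J\|_F^2$.
\end{enumerate}
\end{lemma}

\noindent We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Proof of Part (i).} Take $\bu$ with $M_p(\bu)>-\infty$, and let $Q:=\prod_iQ_i^{u_i}$. Since $J$ has zero diagonal, $Q(f)=f(\bu)$. Thus $0\le\dkl(Q\,\|\,\mu)=\log Z_p-M_p(\bu)$, which shows that $R_p\le\log Z_p$.

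For the upper bound, factor the density \eqref{eq:posterior} into conditional densities:
\[
\frac{e^{f(\bbeta)}}{Z_p}=\prod_{i=1}^p\frac{\dd\nu_i}{\dd\pi_i}(\beta_i).
\]
All the factors are bounded away from $0$ and $\infty$. Taking logarithms and expectations, and then using Lemma \ref{lem:elementary}(i), we get
\begin{equation}\label{eq:key}
\log Z_p=\E f(\bbeta)-\sum_{i=1}^p\E\,\dkl(\nu_i\,\|\,\pi_i)\ \le\ \E f(\bbeta)-\sum_{i=1}^p\E\,G_i(m_i).
\end{equation}
The right side equals $\E M_p(\bmm)+\E[f(\bbeta)-f(\bmm)]$, and $M_p(\bmm)\le R_p$. Moreover,
\[
f(\bbeta)-f(\bmm)=\bw^\T(\bbeta-\bmm)+\Big(\frac{\bbeta+\bmm}{2}\Big)^{\T}J(\bbeta-\bmm).
\]
The first term has mean zero. The second is at most $\|J(\bbeta-\bmm)\|_1$, because $(\bbeta+\bmm)/2\in[-1,1]^p$. Lemma \ref{lem:estimates}(i) now gives $\log Z_p\le R_p+\sqrt p\,\|J\|_F$.

\medskip
\noindent\emph{Proof of Part (ii).} Apply Lemma \ref{lem:elementary}(i) with $t=\theta_i$, once at $u=m_i$ and once at $u=b_i=\Lambda_i'(\theta_i)$. This gives
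\[
G_i(m_i)\ \ge\ \theta_im_i-\Lambda_i(\theta_i)\ =\ G_i(b_i)-\theta_i(b_i-m_i).
\]
Substituting into \eqref{eq:key},
\[
\log Z_p-\E M_p(\bb)\ \le\ \E[f(\bbeta)-f(\bb)]+\E[\btheta^\T(\bb-\bmm)].
\]
By \eqref{eq:orth}, $\E[\theta_ib_i]=\E[\theta_i\beta_i]$. Since also $\E[\bw^\T(\bbeta-\bmm)]=0$, we have
\[
\E[\btheta^\T(\bb-\bmm)]=\E[\btheta^\T(\bbeta-\bmm)]=\E[\bbeta^\T J(\bbeta-\bmm)]\le\E\|J(\bbeta-\bmm)\|_1 .
\]
Lemma \ref{lem:estimates} therefore gives $\log Z_p-\E M_p(\bb)\le\frac12\|J\|_F^2+\sqrt p\,\|J\|_F$. This proves (ii), because $M_p(\bb)\le R_p\le\log Z_p$.

\medskip
\noindent\emph{Proof of Part (iii).} Fix $\eta>0$. By \eqref{eq:separate}, there is $\delta>0$ such that, for all large $p$, either $\|\bb-\hat\bu\|_2^2<p\eta$ or $R_p-M_p(\bb)\ge p\delta$. In both cases,
\[
\frac1p\|\bb-\hat\bu\|_1\le\sqrt\eta+\frac{2\,(R_p-M_p(\bb))}{p\delta}.
\]
Take expectations, use Part (ii), and let $p\to\infty$ and then $\eta\to0$. We obtain
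\begin{equation}\label{eq:close}
\E\|\bb-\hat\bu\|_1=o(p).
\end{equation}

By uniform approximation, it suffices to prove \eqref{eq:lln} when $\zeta$ is a polynomial. The functions $\phi_i:=\zeta(\cdot,i/p)$ are then $L$-Lipschitz, with $L$ independent of $i$ and $p$. The tower property gives $\nu_i(\phi_i)=\E[Q_i^{b_i}(\phi_i)\mid\F_{i-1}]$, and so
\[
\phi_i(\beta_i)-Q_i^{\hat u_i}(\phi_i)=\big[\phi_i(\beta_i)-\nu_i(\phi_i)\big]+\E\big[Q_i^{b_i}(\phi_i)-Q_i^{\hat u_i}(\phi_i)\,\big|\,\F_{i-1}\big].
\]
The first terms on the right are martingale differences, with second moments at most $\|\zeta\|_\infty^2$. By Lemma \ref{lem:elementary}(ii), the second term has $L^1$ norm at most $L\,\E|b_i-\hat u_i|$. Summing over $i$,
\[
\E\,\Big|\sum_{i=1}^p\big(\phi_i(\beta_i)-Q_i^{\hat u_i}(\phi_i)\big)\Big|\le\sqrt p\,\|\zeta\|_\infty+L\,\E\|\bb-\hat\bu\|_1 ,
\]
which is $o(p)$ by \eqref{eq:close}.
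\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:estimates}]
(i) The variables $\beta_j-m_j$ are martingale differences, hence orthogonal, and $\E(\beta_j-m_j)^2\le\E\beta_j^2\le1$. Therefore
\[
\E\|J(\bbeta-\bmm)\|_2^2=\sum_{i,j}J_{ij}^2\,\E(\beta_j-m_j)^2\le\|J\|_F^2 ,
\]
and the claim follows from the Cauchy--Schwarz inequality.

\smallskip
\noindent(ii) We have
\[
f(\bbeta)-f(\bb)=(\bbeta-\bb)^\T\Big(\bw+\frac12J\bbeta\Big)+\frac12\sum_{i\ne j}J_{ij}(\beta_i-b_i)\,b_j .
\]
The first term has mean zero by \eqref{eq:orth}. For $i\neq j$, the variable $b_j^{(i)}:=\Lambda_j'(\theta_j-J_{ji}\beta_i)$ does not involve $\beta_i$, and $|b_j-b_j^{(i)}|\le|J_{ij}|$ by Lemma \ref{lem:mean}. Using \eqref{eq:orth} again, together with $\E(\beta_i-b_i)^2\le\E\beta_i^2\le1$,
\[
\big|\E[(\beta_i-b_i)\,b_j]\big|=\big|\E[(\beta_i-b_i)(b_j-b_j^{(i)})]\big|\le|J_{ij}|.
\]
Multiplying by $|J_{ij}|/2$ and summing over $i\ne j$ completes the proof.
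\end{proof}

\appendix

\section{Results on exponential families}

We prove Lemmas \ref{lem:mean} and \ref{lem:elementary}. Both rely on the formula $\pi_{(t,d_i)}(\dd x)=e^{tx-\Lambda_i(t)}\pi_i(\dd x)$.

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Differentiating under the integral shows that $\Lambda_i'(t)$ and $\Lambda_i''(t)$ are the mean and variance of $\pi_{(t,d_i)}$. This measure is non-degenerate and lives on $[-1,1]$, so $|\Lambda_i'|<1$ and $0<\Lambda_i''\le1$. For $t>0$ and $\epsilon\in(0,1)$,
\[
\pi_{(t,d_i)}([-1,1-2\epsilon])\le\frac{e^{-t\epsilon}}{\pi_i([1-\epsilon,1])},
\]
and the denominator is positive because $1$ is in the support of $\pi$. Hence $\Lambda_i'(t)\to1$ as $t\to\infty$. In the same way, $\Lambda_i'(t)\to-1$ as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elementary}]
(i) If $\nu$ has mean $u$, then
\[
\dkl(\nu\,\|\,\pi_i)=\dkl(\nu\,\|\,\pi_{(t,d_i)})+tu-\Lambda_i(t).
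\]
Taking $\nu=Q_i^u$ gives the second inequality and its equality case. For $|u|<1$, taking $t=h(u,d_i)$ then gives the first inequality. For $|u|=1$ the first inequality is trivial, since $\nu=\delta_u=Q_i^u$.

\smallskip
\noindent(ii) Let $X,X'$ be independent samples from $\pi_{(t,d_i)}$. Then
\[
\Big|\frac{\dd}{\dd t}\,\pi_{(t,d_i)}(\phi)\Big|=\big|\mathrm{Cov}(\phi(X),X)\big|=\frac12\big|\mathrm{Cov}\big(\phi(X)-\phi(X'),X-X'\big)\big|\le L\,\mathrm{Var}(X)=L\,\Lambda_i''(t),
\]
where we used $|\phi(X)-\phi(X')|\le L|X-X'|$ and the fact that both differences have mean zero. Integrating from $h(u,d_i)$ to $h(v,d_i)$ proves the claim for $|u|,|v|<1$. If $v=\pm1$, then $x-v$ has constant sign on $[-1,1]$, and so
\[
|Q_i^u(\phi)-\phi(v)|\le L\int|x-v|\,Q_i^u(\dd x)=L|u-v|.
\]
The case $u=\pm1$ is symmetric.
\end{proof}

\end{document}
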